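\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{remarks}[equation]{Remarks}

\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Maximal symplectic partial spreads from an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Kantor's theorem on maximal symplectic partial spreads of size $q^{2m}-q^m+(2,q-1)$, and a question he raised about them is answered.
\end{abstract}

\maketitle

\section{Introduction}

Kantor \cite{Ka} constructed a number of families of maximal symplectic partial spreads. The result he singles out as the most general \cite[Theorem~3.1]{Ka} provides one of size $q^{2m}-q^m+(2,q-1)$ in dimension $4m$, for every prime power $q$ and every $m\ge1$. The case $m=1$ had appeared earlier \cite{CDFS,Th}.

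His proof, the only one known to us for arbitrary $m$, deletes $q^m+1$ members of a desarguesian spread and then has two steps. The first classifies the totally isotropic $2m$-spaces that meet every deleted member in an $m$-space. The second uses inequalities for partitions of a vector space to show that any subspace extending the partial spread would be of this kind.

The proof in Section~\ref{main section} needs neither step. A subspace extending the partial spread lies in a quadric. Polarizing the equation of the quadric shows that the subspace is invariant under a fixed involution, so it contains an eigenvector. But the eigenspaces already belong to the partial spread.

The examples themselves are Kantor's, written in other coordinates (Remarks~\ref{same}). The coordinates are also old: exchanging subspaces $y=ax$, with $a$ of given norm, for subspaces $y=a\bar x$ is the familiar construction of Andr\'e planes \cite{An}. Our contribution is the proof of maximality.

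Kantor also asked whether several sets of $q^m+1$ members can be deleted at once \cite[Remarks~3.3]{Ka}. In Section~\ref{several section} we use the same coordinates to show that they can. That section is a supplement, and nothing in it is needed for Section~\ref{main section}.

\section{Background}

Throughout, $q$ is a prime power and $m$ is a positive integer.

\medskip\noindent{\bf Partial spreads.}
An $\Sp(4m,q)$-space is a $4m$-dimensional $\F_q$-space with a nondegenerate alternating form; it is unique up to isometry \cite{Ta}. A subspace $X$ is \emph{totally isotropic} (t.i.) if $X\subseteq X^\perp$. As $\dim X^\perp=4m-\dim X$, a t.i.\ $2m$-space satisfies $X^\perp=X$. A \emph{symplectic partial spread} is a family of t.i.\ $2m$-spaces meeting pairwise in $0$. It is \emph{maximal} if no larger such family contains it, and it is a \emph{spread} if it covers the whole space.

\medskip\noindent{\bf Fields.}
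Put $K=\F_q$, $E=\F_{q^m}$ and $F=\F_{q^{2m}}$. For $x\in F$ write $\bar x=x^{q^m}$ and $N(x)=x\bar x$. The norm $N$ maps $F^*$ onto $E^*$, taking each value $q^m+1$ times. The trace $T\colon F\to K$ is given by $T(w)=\Tr_{E/K}(w+\bar w)$. Hence, in every characteristic,
\begin{equation}\label{trace}
w+\bar w=0\quad\Longrightarrow\quad T(w)=0 .
\end{equation}

\medskip\noindent{\bf The desarguesian spread.}
The trace form $T(xy)$ is nondegenerate, so $V=F\oplus F$ is an $\Sp(4m,q)$-space with respect to
\[
f\big((x,y),(x',y')\big)=T(xy'-x'y).
\]
For a $K$-linear map $g\colon F\to F$, let $[y=g(x)]$ denote the $2m$-space $\{(x,g(x))\mid x\in F\}$. The $q^{2m}+1$ one-dimensional $F$-subspaces of $V$, namely $[x=0]=0\oplus F$ and the $[y=ax]$ with $a\in F$, form a symplectic spread $\Sigma$.

\section{Maximal partial $\Sp(4m,q)$-spreads}\label{main section}

\begin{theorem}[Kantor]\label{main}
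For every prime power $q$ and every $m\ge1$, there is a maximal symplectic partial spread of size $q^{2m}-q^m+(2,q-1)$ in an $\Sp(4m,q)$-space.
\end{theorem}

\begin{proof}
For $v=(x,y)\in V$ put
\[
Q(v)=x\bar x-y\bar y\qquad\text{and}\qquad v^*=(\bar y,\bar x).
\]
Obtain $\Sigma'$ from $\Sigma$ by deleting the $q^m+1$ members $[y=ax]$ with $N(a)=1$. A nonzero vector $v$ then lies in a member of $\Sigma'$ if and only if $Q(v)\ne0$. Let
\[
Z_+=[y=\bar x],\qquad Z_-=[y=-\bar x],\qquad \Sigma^\bullet=\Sigma'\cup\{Z_+,Z_-\}.
\]

\smallskip
\emph{Symplectic partial spread}: The subspaces $Z_\pm$ are t.i., since $T(x\overline{x'}-x'\bar x)=0$ by \eqref{trace}. As $Q$ vanishes on them, they meet each member of $\Sigma'$ in $0$. They coincide when $q$ is even and meet in $0$ when $q$ is odd. Thus $\Sigma^\bullet$ is a symplectic partial spread of the stated size.

\smallskip
\emph{Maximality}: Let $X$ be a t.i.\ $2m$-space that meets every member of $\Sigma^\bullet$ in $0$. Then $Q$ vanishes on $X$. For $v=(x,y)$ and $v'=(x',y')$ in $X$ we therefore have
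\[
0=Q(v'+v)-Q(v')-Q(v)=w+\bar w,\qquad\text{where } w=x'\bar x-y'\bar y .
\]
By \eqref{trace}, $f(v',v^*)=T(w)=0$. Since $v'\in X$ is arbitrary, $v^*\in X^\perp=X$. Now
\[
v+v^*=(x+\bar y,\ \bar x+y)\in X\cap Z_+=0 .
\]
Hence $y=-\bar x$, so that $v\in X\cap Z_-=0$. This gives $X=0$, a contradiction.
\end{proof}

\begin{remarks}\label{same}
The partial spread $\Sigma^\bullet$ is equivalent to the one in \cite{Ka}. There the deleted members of $\Sigma$ are those met nontrivially by $E\oplus\theta E$, where $\bar\theta=-\theta\ne0$. This subspace is adjoined, along with one more when $q$ is odd.

To compare the two, choose $\omega\in F$ with $\bar\omega-\omega=\theta$. The $F$-linear map sending $(1,0)$ to $(1,1)$ and $(0,\theta)$ to $(\omega,\bar\omega)$ has determinant $1$, so it preserves $f$ and $\Sigma$. It sends $E\oplus\theta E$ to $Z_+$. Since the quotients $\bar x/x$ are exactly the elements of norm $1$, it sends the undeleted members to those of $\Sigma'$. For odd $q$, the image of the remaining subspace meets every member of $\Sigma'\cup\{Z_+\}$ in $0$, and the above proof shows that it is $Z_-$.
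\end{remarks}

\section{Deleting several sets}\label{several section}

The norm $1$ used above can be replaced by any set of nonzero squares of $E$.

\begin{theorem}\label{several}
Let $d=(2,q-1)$ and $1\le s\le (q^m-1)/d$. Then there is a maximal symplectic partial spread of size $q^{2m}+1-s(q^m+1-d)$ in an $\Sp(4m,q)$-space.
\end{theorem}

Unlike Theorem~\ref{main}, this will depend on two classical results.
\begin{itemize}
\item[(A)] (Carlitz \cite{Ca}) Let $\sigma$ be a permutation of a finite field of odd order that fixes $0$ and $1$. If $(\sigma(x)-\sigma(x'))/(x-x')$ is a square whenever $x\ne x'$, then $\sigma$ is a field automorphism.
\item[(B)] (Chevalley \cite{Ch}) A homogeneous polynomial of degree $m\ge1$ in more than $m$ variables over a finite field has a nontrivial zero over that field.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{several}]
Choose a set $S$ of $s$ nonzero squares in $E$. For $b\in E$ let $Z_b=[y=b\bar x]$, and put
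\[
\Sigma_S=\big(\Sigma-\{[y=ax]\mid N(a)\in S\}\big)\cup\{Z_b\mid b\in E,\ b^2\in S\}.
\]

\smallskip
\emph{Symplectic partial spread}: The subspaces $Z_b$ are t.i.\ by \eqref{trace}, and they meet pairwise in $0$. A nonzero vector $(x,y)\in Z_b$ has $N(y/x)=b^2$, so it lies in a deleted member of $\Sigma$ when $b^2\in S$. We have deleted $s(q^m+1)$ subspaces and adjoined $sd$, which gives the stated size.

\smallskip
\emph{Maximality}: Let $X$ be a t.i.\ $2m$-space that meets every member of $\Sigma_S$ in $0$. Since $[x=0]\in\Sigma_S$, we have $X=[y=g(x)]$ for a $K$-linear map $g$, and
\begin{equation}\label{conditions}
T(xg(x'))=T(x'g(x))\ \text{ for all }x,x',\qquad N(g(x)/x)\in S\ \text{ for all }x\ne0 .
\end{equation}
It suffices to find $x\in F^*$ and $b\in E$ such that
\begin{equation}\label{goal}
g(x)=b\bar x .
\end{equation}
Indeed, then $b^2\in S$ by \eqref{conditions}, and $X$ meets $Z_b\in\Sigma_S$ nontrivially.

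\smallskip
Case 1. \emph{$q$ is odd.} Each quotient $g(x)/x$ is a nonzero square in $F$, because $z^{(q^{2m}-1)/2}=N(z)^{(q^m-1)/2}$ for $z\in F$. Let $a=g(1)$. The additive bijection $\sigma=a^{-1}g$ satisfies the hypotheses of (A), so it is an automorphism of $F$. It is $K$-linear, and hence $T\circ\sigma=T$. By \eqref{conditions},
\[
T\big(ax'\sigma(x)\big)=T\big(ax\sigma(x')\big)=T\big(\sigma(a)\sigma^2(x')\sigma(x)\big)
\]
for all $x,x'$, so that $ax'=\sigma(a)\sigma^2(x')$ for all $x'$. Taking $x'=1$ gives $\sigma(a)=a$, and then $\sigma^2=1$.

If $\sigma\ne1$, then $\sigma(x)=\bar x$ and $a\in E$, so \eqref{goal} holds with $b=a$. If $\sigma=1$, write $N(a)=b^2$ with $b\in E^*$. Then $N(a/b)=1$, so $a/b=\bar x/x$ for some $x\in F^*$, and \eqref{goal} holds again.

\smallskip
Case 2. \emph{$q$ is even.} By the symmetry in \eqref{conditions}, $\lambda(x)=T(xg(x))^{1/2}$ is a $K$-linear map $F\to K$. Consider the $K$-bilinear forms
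\[
\alpha(x,x')=T(x'g(x))+\lambda(x)\lambda(x'),\qquad \beta_b(x,x')=T(x'b\bar x)\quad(b\in E)
\]
on $F$. The first is alternating by the choice of $\lambda$, and the others are alternating by \eqref{trace}. Moreover, $\beta_b$ is nondegenerate when $b\ne0$.

Fix $K$-bases of $E$ and $F$. The Pfaffian $\Pf(t\alpha+\beta_b)$ is a homogeneous polynomial of degree $m$ in the $m+1$ coordinates of $(t,b)\in K\oplus E$. By (B) it vanishes at some $(t,b)\ne(0,0)$. Nondegeneracy excludes $t=0$, so we may scale to get $t=1$. The radical of $\alpha+\beta_b$ is then nonzero and of even dimension, and hence contains a vector $x\ne0$ with $\lambda(x)=0$. For this $x$ we have $T\big(x'(g(x)+b\bar x)\big)=0$ for all $x'\in F$, which proves \eqref{goal}.
\end{proof}

\section{Concluding remarks}

When $q$ is even and $s=q^m-1$, Theorem~\ref{several} gives the size $q^m+1$. Maximal symplectic partial spreads of that size are due to Grassl (see \cite[Theorem~5.2(i)]{Ka}) and to Cossidente and Pavese \cite{CP}. Case~2 amounts to the maximality of Grassl's example. It is included for completeness, and no novelty is claimed for it.

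The sets deleted in Theorem~\ref{several} are pairwise disjoint. In the $4$-dimensional constructions of \cite{CDFS,Th} (see also \cite[Theorem~9.1]{Ka}) they instead have two members in common, which leads to other sizes. We have not treated that configuration for $m>1$.

\end{document}
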